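\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[linktocpage=true]{hyperref}

\newcommand{\mA}{\mathbb{A}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mD}{\mathbb{D}}
\newcommand{\mN}{\mathbb{N}}
\newcommand{\mO}{\mathbb{O}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\wG}{\widehat{G}}
\newcommand{\cD}{\overline{\mD}{}^{\mN}}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Spectra of algebras of invariant Dirichlet series]{On the spectra of algebras of Dirichlet series invariant under permutations of primes}
\author{Claude}
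\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a group of permutations of the primes, and let $\sW_G$, $\sA_G$ and $\sO_{b,G}$ be the subalgebras of $G$-invariant elements in the Wiener algebra of Dirichlet series, in its uniform closure, and in the Fr\'echet algebra of Dirichlet series of bounded type. Brudnyi and Sasane identified the spectra of these algebras with quotients of polydiscs by a profinite group. We give a short proof which treats the three algebras at once, and in which the group acts only on polynomials. We also correct the topological assertion in the Fr\'echet case. The hemicompact $k$-topology of the quotient is always the $k$-topology associated with the Gelfand topology, but it equals the Gelfand topology if and only if $G$ has finitely many finite orbits.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

Bohr's substitution $z_i=p_i^{-s}$, where $p_i$ is the $i$th prime, turns a Dirichlet series into a power series in infinitely many variables; see \cite{DGMS} for the theory built on it. A permutation of the primes then becomes a permutation of the variables, and this leads to an invariant theory of Dirichlet series.

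Given any group $G$ of such permutations, Brudnyi and Sasane \cite{BS} introduced Banach algebras $\sW_G$, $\sA_G$ and a Fr\'echet algebra $\sO_{b,G}$ of invariant series. Their main result \cite[Thms.~2.15, 2.16]{BS} describes the spectra of these algebras as orbit spaces of closed or open polydiscs, which are contractible \cite[Thm.~3.1]{BS}.

Their proof transfers the algebras to the ball of $c_0$ by the theorems of \cite{HLS} and \cite{ABG}, and then to the ball of $\ell^\infty$ by \cite{Bog}. The spectrum of $\sA_G$ is obtained from that of the infinite polydisc algebra by projecting B\'ezout equations. The case of $\sW_G$ also uses the $1/f$ theorem of \cite{HW}, and that of $\sO_{b,G}$ uses projective limits of Banach algebras. For the Banach algebras, the B\'ezout step can be replaced by a general theorem on extending characters from the fixed point algebra of a compact group, see \cite{Wag}. One must still dispose of the infinite orbits, construct the compact group action, and know the spectrum of the ambient algebra. That theorem also assumes that the units form an open set, which fails in the Fr\'echet case.

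In this article we restrict a character to polynomials before extending it. The proof has two steps.
\begin{enumerate}
\item Invariant polynomials are dense in each of the three algebras. Only averages over finite groups are needed here.
\item Each variable in a finite orbit is a root of a monic polynomial with invariant coefficients, so on invariant polynomials a character is evaluation at a point. Testing its continuity on power sums shows that this point lies in the right polydisc.
\end{enumerate}
From the theory of Dirichlet series we need only the basic facts in Section~\ref{sub:alg}, chiefly Bohr's lemma for finite sums. We use neither the isomorphism theorems nor the $1/f$ theorem, and no spectrum has to be known in advance.

One assertion has to be corrected. According to \cite[Thm.~2.16(2)]{BS}, the Gelfand topology on the spectrum of $\sO_{b,G}$ is a certain $k$-topology $\tau_{hk}$. We show that this is false exactly when $G$ has infinitely many finite orbits, for example when $G$ is trivial. It is true for every $G$ once the Gelfand topology is replaced by its associated $k$-topology. All other assertions of \cite[Thms.~2.15, 2.16]{BS} are proved as stated there.

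The ingredients have well-known ancestors. Parts (a) and (c) of Proposition~\ref{prop:alg} adapt the classical arguments for invariants of finite groups \cite[Ch.~V, \S2]{Bou}. The use of an averaging projection to keep an ideal proper goes back to Hilbert. It appears in \cite{BS}, and in \cite{Wag}, which also passes through a dense subalgebra. Averaging over finite sets of coordinates is used in \cite{BS} and \cite{FGJM}, and the latter also separates points from balls by invariant polynomials. The symmetric group acting on a finite-dimensional polydisc is treated in \cite{Sas}. Lemma~\ref{lem:hom} is the Littlewood--Bogdanowicz--Pe\l czy\'nski theorem (see \cite{Bog} and \cite[Prop.~1.59]{Din}) written for Dirichlet series. We prove it in full by the familiar induction on the degree, with an estimate for disjoint supports in the spirit of \cite{AG}. An earlier Fr\'echet algebra whose spectrum is not a $k$-space is due to Dors \cite{Dor}.

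The results are stated in Sections~\ref{sec:res} and~\ref{sec:prop}. The two steps above occupy Sections~\ref{sec:dense} and~\ref{sec:main}, and Section~\ref{sec:last} proves the statements of Section~\ref{sec:prop}.

\section{Basic Definitions and Results}\label{sec:res}

\subsection{The algebras $\sW$, $\sA$ and $\sO_b$}\label{sub:alg}

Put $\mC_+=\{s:\re s>0\}$. Let $\sO_u$ consist of the series $f=\sum_{n\ge1}a_nn^{-s}$ that converge uniformly on $\{\re s>\varepsilon\}$ for every $\varepsilon>0$. We identify a series with its sum. The bounded elements of $\sO_u$ form a Banach algebra $\sH^\infty$ with norm $\|f\|_\infty=\sup_{\mC_+}|f|$, whose product is Dirichlet convolution of the coefficients, and $|a_n|\le\|f\|_\infty$; see \cite[Ch.~1]{DGMS}. The Banach algebra $\sW$ consists of the series with $\|f\|_1=\sum|a_n|<\infty$, and $\sA$ is its closure in $\sH^\infty$.

For $n=\prod_ip_i^{\nu_i}$ and $z\in\mC^\mN$, write
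\[
\Omega(n)=\sum_i\nu_i,\qquad z^{\nu(n)}=\prod_iz_i^{\nu_i},\qquad
f_z=\sum_na_nz^{\nu(n)}n^{-s}.
\]
A scalar subscript stands for a constant sequence, so $f_r=\sum a_nr^{\Omega(n)}n^{-s}$. The Fr\'echet algebra $\sO_b$ consists of the $f\in\sO_u$ with $f_r\in\sH^\infty$ for all $0<r<1$, and its seminorms are $P_r(f)=\|f_r\|_\infty$. On $\sH^\infty$ we also allow $r=1$. Since
\begin{equation}\label{eq:coef}
|a_n|\,r^{\Omega(n)}\le P_r(f),
\end{equation}
the coefficients are continuous functionals on all these algebras.

Let $\sP$ be the algebra of Dirichlet polynomials. For $q=\sum a_nn^{-s}\in\sP$, put $\tilde q(z)=\sum a_nz^{\nu(n)}$. The map $q\mapsto\tilde q$ is an isomorphism of $\sP$ onto $\mC[z_1,z_2,\dots]$. Bohr's lemma \cite[Thm.~3.2]{DGMS}, a consequence of Kronecker's theorem, together with the maximum principle gives
\begin{equation}\label{eq:bohr}
\|q\|_\infty=\max\{|\tilde q(z)|:z\in\cD\},\qquad q\in\sP.
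\end{equation}
Here $\mD$ is the open unit disc. Closed polydiscs always carry the product topology.

\subsection{Invariant series}

Fix a group $G$ of permutations of $\mN$. For $\sigma\in G$, let $\hat\sigma$ be the completely multiplicative permutation of $\mN$ with $\hat\sigma(p_i)=p_{\sigma(i)}$. A series is \emph{invariant} if $a_{\hat\sigma(n)}=a_n$ for all $n$ and all $\sigma\in G$. Throughout, $\mA$ is one of $\sW,\sA,\sO_b$. Its invariant elements form a closed subalgebra $\mA_G$, and we put $\sP_G=\sP\cap\mA_G$.

\begin{theorem}\label{thm:dense}
The algebra $\sP_G$ is dense in $\mA_G$.
\end{theorem}

\subsection{Orbit spaces and their function algebras}

Let $O_1,O_2,\dots$ be the finite orbits of $G$ on $\mN$, and let $\mO$ be their union, possibly empty. Let $\wG$ be the closure of $\{\sigma|_\mO:\sigma\in G\}$ in the compact group $\prod_k\mathrm{Sym}(O_k)$. Thus an element of $\wG$ agrees on each finite set with an element of $G$. For $0<r\le1$, the group $\wG$ acts by $z\mapsto z\circ\sigma$ on the compact set
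\[
B_r=\{z\in\mC^\mO:|z_i|\le r\text{ for all }i\in\mO\}.
\]
Give $X_1=B_1/\wG$ the quotient topology, and let $X_r$ be the image of $B_r$ in $X_1$. Put
\[
B=\bigcup_{r<1}B_r,\qquad X=B/\wG=\bigcup_{r<1}X_r.
\]
A subset of $X$ is open in the topology $\tau_{hk}$ if it meets every $X_r$, $r<1$, in a relatively open set. In \cite{BS}, the spaces $X_1$ and $X$ are written $\overline{\mD}{}^\mO/\wG_\mO$ and $\mD^\mO/\wG_\mO$.

We regard $\wG$-invariant functions as functions on the orbit spaces, and consider three complete algebras of them.
\begin{itemize}
\item $\mathcal O_w(X)$ consists of the invariant functions on $B$ that are continuous on each $B_r$, $r<1$, and holomorphic along complex lines of $\ell^\infty(\mO)$. Its seminorms are $\max_{B_r}|F|$.
\item $A(X_1)$ consists of the elements of $\mathcal O_w(X)$ that extend continuously to $B_1$, with the supremum norm.
\item $W(X_1)$ consists of the invariant sums of power series in $z_i$, $i\in\mO$, with absolutely summable coefficients. It carries the $\ell^1$ norm of the coefficients.
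\end{itemize}

\subsection{Maximal ideal spaces of $\sW_G$ and $\sA_G$}

A \emph{character} is a nonzero continuous homomorphism into $\mC$. The \emph{spectrum} $M(\cdot)$ of an algebra is its set of characters with the Gelfand topology, that is, the topology of pointwise convergence. The next theorem contains \cite[Thm.~2.15]{BS}.

\begin{theorem}\label{thm:banach}\leavevmode
\begin{enumerate}
\item The map $q\mapsto\tilde q$ on $\sP_G$ extends to isometric algebra isomorphisms $f\mapsto\tilde f$ of $\sW_G$ onto $W(X_1)$ and of $\sA_G$ onto $A(X_1)$.
\item Point evaluation is a homeomorphism of $X_1$ onto the maximal ideal space of each of these four algebras.
\end{enumerate}
\end{theorem}

\subsection{Spectrum of $\sO_{b,G}$}

For a Hausdorff space $Y$, the associated $k$-space $kY$ has the same points, and a set is closed in $kY$ if its intersection with each compact subset of $Y$ is closed. The next theorem is \cite[Thm.~2.16]{BS} in corrected form.

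\begin{theorem}\label{thm:frechet}\leavevmode
\begin{enumerate}
\item The map $q\mapsto\tilde q$ on $\sP_G$ extends to an algebra isomorphism $f\mapsto\tilde f$ of $\sO_{b,G}$ onto $\mathcal O_w(X)$ that preserves each seminorm. In particular, the two spectra are homeomorphic.
\item Point evaluation is a bijection $\delta:X\to M(\sO_{b,G})$. It is an embedding on each $X_r$, $r<1$, and every compact subset of $M(\sO_{b,G})$ lies in some $\delta(X_r)$. Hence $\delta$ is a homeomorphism of $(X,\tau_{hk})$ onto $kM(\sO_{b,G})$.
\item The map $\delta$ is a homeomorphism of $(X,\tau_{hk})$ onto $M(\sO_{b,G})$ if and only if $\mO$ is finite.
\end{enumerate}
\end{theorem}

\section{Properties of the Spectra and of the Group of Units}\label{sec:prop}

\subsection{Contractibility}

As in \cite[Thm.~3.1]{BS}, the description of the spectra has the following consequence.

\begin{theorem}\label{thm:contr}
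The spaces $M(\sW_G)$, $M(\sA_G)$ and $kM(\sO_{b,G})\cong(X,\tau_{hk})$ are contractible, and so is each $X_r$.
\end{theorem}

\begin{remark}
By Theorem~\ref{thm:frechet}, the space $M(\sO_{b,G})$ with its Gelfand topology is therefore contractible when $\mO$ is finite, and its homotopy groups always vanish. We do not decide whether it is contractible when $\mO$ is infinite. The proof in \cite{BS} also concerns only $\tau_{hk}$.
\end{remark}

\subsection{Logarithms}

The next statement is part of \cite[Thm.~3.2]{BS}. It is deduced there from a theorem quoted for Fr\'echet algebras whose spectra are $k$-spaces. We give a direct proof, to show that it is unaffected by Theorem~\ref{thm:frechet}(3).

\begin{proposition}\label{prop:log}
Every invertible element of $\sO_{b,G}$ equals $e^h$ for some $h\in\sO_{b,G}$.
\end{proposition}

\section{Proof of Theorem~\ref{thm:dense}}\label{sec:dense}

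\subsection{Auxiliary results}

By definition, $\sP$ is dense in $\sW$ and in $\sA$. Here we show that it is dense in $\sO_b$. This subsection is not needed for the two Banach algebras.

\begin{lemma}\label{lem:twist}
Let $f\in\sH^\infty$ and $\varepsilon>0$. The series $f_z(s)$ converges uniformly for $z\in\cD$ and $\re s>\varepsilon$. In particular, its sum is continuous in $z$. Moreover, $\|f_z\|_\infty\le\|f\|_\infty$.
\end{lemma}

\begin{proof}
Put $q(s)=\sum_{K<n\le L}a_nn^{-\varepsilon-s}$. For $s\in\mC_+$, \eqref{eq:bohr} gives
\[
\Big|\sum_{K<n\le L}a_nz^{\nu(n)}n^{-\varepsilon-s}\Big|
=\big|\tilde q\big((z_ip_i^{-s})_i\big)\big|\le\|q\|_\infty .
\]
The right side tends to $0$ as $K,L\to\infty$. For $K=0$ and $L\to\infty$, it tends to $\sup_{\re s>\varepsilon}|f(s)|$.
\end{proof}

Thus $P_r$ is nondecreasing in $r$, and $\sH^\infty$ embeds continuously in $\sO_b$. The lemma also confirms that $\sO_b$ is complete. Indeed, a Cauchy sequence converges coefficientwise, and in each $P_r$, to a formal series $f$ with all $f_r\in\sH^\infty$. This series lies in $\sO_u$ because $f(s+\varepsilon)=(f_r)_z(s)$ termwise, where $r=2^{-\varepsilon}$ and $z_i=(2/p_i)^\varepsilon$.

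Call a series \emph{$m$-homogeneous} if $a_n=0$ whenever $\Omega(n)\ne m$.

\begin{lemma}\label{lem:hom}
Every $m$-homogeneous $h\in\sH^\infty$ belongs to $\sA$.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Let $h^{(N)}=h_z$, where $z$ is the indicator of $\{i:i>N\}$. Then $h^{(0)}=h$ and
\[
h^{(N-1)}-h^{(N)}=p_N^{-s}g
\]
for an $(m-1)$-homogeneous series $g$. We have $g\in\sH^\infty$: on $0<\re s\le2$ use Lemma~\ref{lem:twist} and the boundedness of $p_N^s$, and on $\re s\ge2$ use the boundedness of the coefficients. By induction $g\in\sA$. Hence $h-h^{(N)}\in\sA$ for all $N$, and it suffices to prove that $\inf_N\|h^{(N)}\|_\infty=0$.

If $w\in\cD$ has finite support, then $h_w$ is a Dirichlet polynomial. The finite sum $H(w):=h_w(0)$ satisfies $|H(w)|\le\|h\|_\infty$ by Lemma~\ref{lem:twist}.

Suppose that $\|h^{(N)}\|_\infty>\eta>0$ for all $N$. Given $N$, choose $s$ with $|h^{(N)}(s)|>\eta$. By continuity in $z$, we have $|h_z(s)|>\eta$ when $z$ is the indicator of $\{N+1,\dots,N'\}$ and $N'$ is large. That is, $|H(w)|>\eta$ for $w=(z_ip_i^{-s})_i$. Repeating this, we obtain $w^1,w^2,\ldots\in\cD$ with disjoint finite supports and $|H(w^j)|>\eta$. The polynomial
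\[
(\zeta_1,\dots,\zeta_k)\mapsto H(\zeta_1w^1+\dots+\zeta_kw^k)
\]
is bounded by $\|h\|_\infty$ on the unit torus, and its coefficient of $\zeta_j^m$ is $H(w^j)$. Parseval's identity gives $k\eta^2\le\|h\|_\infty^2$ for every $k$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:poly}
The algebra $\sP$ is dense in $\sO_b$.
\end{lemma}

\begin{proof}
For $f\in\sO_b$, let $f^{[m]}$ consist of the terms with $\Omega(n)=m$. Let $0<r<\rho<1$. By Lemma~\ref{lem:twist}, applied to $f_\rho$, termwise integration gives
\[
\rho^mf^{[m]}(s)=\frac1{2\pi}\int_0^{2\pi}f_{\rho e^{i\theta}}(s)\,e^{-im\theta}\,d\theta ,
\]
and shows that $f^{[m]}\in\sH^\infty$, with
\begin{equation}\label{eq:cauchy}
P_r(f^{[m]})=r^m\|f^{[m]}\|_\infty\le(r/\rho)^mP_\rho(f).
\end{equation}
So $\sum_mf^{[m]}$ converges in $\sO_b$, and its sum is $f$ by comparison of coefficients. Each term is a uniform limit of Dirichlet polynomials, by Lemma~\ref{lem:hom}.
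\end{proof}

\subsection{Proof of Theorem~\ref{thm:dense}}

The orbit $\{\hat\sigma(n):\sigma\in G\}$ of an integer $n$ is finite exactly when all its prime factors have indices in $\mO$. In particular, for $u\in\sP_G$ the polynomial $\tilde u$ involves only the variables $z_i$, $i\in\mO$.

Define a linear projection $\pi_G:\sP\to\sP_G$ by the following rule: replace the coefficients on each finite orbit by their mean, and those on each infinite orbit by $0$. This does not increase $\|\cdot\|_1$.

Given $q\in\sP$, choose a finite $G$-invariant set $E\subset\mO$ containing every $i\in\mO$ for which $z_i$ occurs in $\tilde q$. Let $G_E$ be the finite group $\{\sigma|_E:\sigma\in G\}$. Checking on monomials, we find that
\begin{equation}\label{eq:avg}
\widetilde{\pi_Gq}(z)=\frac1{|G_E|}\sum_{\sigma\in G_E}\tilde q(z\circ\sigma),
\end{equation}
where $z\circ\sigma\in\mC^E$ is extended by zero outside $E$. By \eqref{eq:bohr}, $P_r(q)$ is the maximum of $|\tilde q|$ on $r\cD$. Hence $P_r(\pi_Gq)\le P_r(q)$ for $0<r\le1$. Taking $E$ large enough in \eqref{eq:avg}, we also get
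\begin{equation}\label{eq:module}
\pi_G(uq)=u\,\pi_G(q),\qquad u\in\sP_G,\ q\in\sP .
\end{equation}
Since $\sP$ is dense in $\mA$, the map $\pi_G$ extends to a continuous map $\mA\to\mA$. The extension obeys the same rule, because the coefficients are continuous.

Now let $f=\sum a_nn^{-s}\in\mA_G$, and choose $q_k\in\sP$ with $q_k\to f$. By \eqref{eq:coef}, for each $k$ we have $|a_n|2^{-\Omega(n)}\le P_{1/2}(f-q_k)$ for all large $n$. Thus $a_n2^{-\Omega(n)}\to0$. This sequence is constant on orbits, so it vanishes on the infinite ones. Therefore $f=\pi_Gf=\lim_k\pi_Gq_k$, with $\pi_Gq_k\in\sP_G$. \qed

\begin{remark}
This argument also proves \cite[Thm.~2.6]{BS}, on the vanishing of coefficients, and the projection theorem \cite[Thm.~2.8]{BS} for our three algebras.
\end{remark}

\section{Proofs of Theorems~\ref{thm:banach} and~\ref{thm:frechet}}\label{sec:main}

\subsection{Homomorphisms of the algebra of invariant polynomials}

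From now on we omit the tilde on polynomials. Thus $\sP_G$ is the algebra of $G$-invariant elements of $R=\mC[z_i:i\in\mO]$. These elements are also $\wG$-invariant, since each involves finitely many variables.

\begin{proposition}\label{prop:alg}
Let $\varphi:\sP_G\to\mC$ be a unital algebra homomorphism.
\begin{itemize}
\item[(a)] There is $w\in\mC^\mO$ such that $\varphi(u)=u(w)$ for all $u\in\sP_G$.
\item[(b)] Let $0<r\le 1$ and $C>0$. If $|\varphi(u)|\le C\|u_r\|_1$ for all $u\in\sP_G$, then $w\in B_r$.
\item[(c)] The algebra $\sP_G$ separates the $\wG$-orbits in $B_1$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) By \eqref{eq:module}, $\pi_G$ maps the ideal of $R$ generated by $\ker\varphi$ into $\ker\varphi$. As $\pi_G1=1$, this ideal is proper, and so it lies in a maximal ideal $\mathfrak m$ of $R$. Then $u\equiv\varphi(u)\pmod{\mathfrak m}$ for $u\in\sP_G$.

For $i\in O_k$, the variable $z_i$ is a root of $\prod_{j\in O_k}(T-z_j)$, whose coefficients lie in $\sP_G$. Its class in the field $R/\mathfrak m\supset\mC$ is therefore a root of a monic complex polynomial, and hence is a complex number $w_i$. It follows that $u\equiv u(w)\pmod{\mathfrak m}$, so $\varphi(u)=u(w)$.

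(b) Applied to the power sum $\sum_{j\in O_k}z_j^m$, the hypothesis gives
\[
\Big|\sum_{j\in O_k}w_j^m\Big|\le C|O_k|\,r^m,\qquad m\ge0 .
\]
So the Taylor series at $0$ of the rational function $t\mapsto\sum_{j\in O_k}(1-tw_j)^{-1}$ converges for $|t|<1/r$. This function has a pole at $1/w_j$ whenever $w_j\ne0$. Hence $|w_j|\le r$.

(c) Let $v,w\in B_1$ lie in different orbits. The orbit of $v$ is a continuous image of $\wG$, so it is closed. Thus there is a finite invariant set $E\subset\mO$ such that $w|_E\ne v\circ\sigma$ for all $\sigma\in G_E$. Choose a polynomial $q$ on $\mC^E$ that vanishes at $w|_E$ and at none of the points $v\circ\sigma$. Then $\prod_{\sigma\in G_E}q(z\circ\sigma)$ is invariant, and it vanishes at $w$ but not at $v$.
\end{proof}

\subsection{Proof of part (1) of both theorems}

By \eqref{eq:bohr}, the inclusion of $\sP_G$ in $W(X_1)$, $A(X_1)$ or $\mathcal O_w(X)$ preserves the respective norms or seminorms. All the algebras are complete. By Theorem~\ref{thm:dense}, it only remains to approximate an element $F$ of the target algebra by invariant polynomials.

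For a finite invariant set $E\subset\mO$, put $F_E(z)=F(z\mathbf 1_E)$. This is an invariant holomorphic function on $\mD^E$, so its Taylor polynomials, truncated by total degree, belong to $\sP_G$. If $F\in W(X_1)$, they tend to $F$ in norm as $E$ and the degree increase.

In the other two cases, take $r=1$ for $A(X_1)$ and any $r<1$ for $\mathcal O_w(X)$. By uniform continuity on the compact set $B_r$, we have $F_E(tz)\to F(z)$ uniformly there as $E\uparrow\mO$ and $t\uparrow1$. For fixed $E$ and $t<1$, the function $F_E(tz)$ is the uniform limit on $B_r$ of its Taylor polynomials, which are again invariant. \qed

\subsection{Proof of part (2) of both theorems}

Let $r=1$ for the Banach algebras, and let $r$ range over $(0,1)$ for $\sO_{b,G}$. For $w\in B_r$, the functional $\delta_w(f)=\tilde f(w)$ is a character of $\mA_G$ that depends only on the orbit of $w$. By Proposition~\ref{prop:alg}(c), the resulting map $\delta$ on orbits is injective. On $X_r$ it is a continuous injection of a compact space into a Hausdorff space, and hence an embedding.

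Conversely, let $\varphi$ be a character of $\mA_G$. As $P_r(u)\le\|u_r\|_1$, continuity gives $|\varphi(u)|\le C\|u_r\|_1$ on $\sP_G$, for some $C$ and some $r$ as above. By Proposition~\ref{prop:alg}(a),(b), there is $w\in B_r$ with $\varphi=\delta_w$ on $\sP_G$. By Theorem~\ref{thm:dense}, $\varphi=\delta_w$ on $\mA_G$. So $\delta$ is onto, and Theorem~\ref{thm:banach} is proved.

Finally, a compact subset of $M(\sO_{b,G})$ is pointwise bounded, hence equicontinuous by the Banach--Steinhaus theorem. The same $C$ and $r<1$ then serve for all its elements, so it lies in $\delta(X_r)$. \qed

\subsection{Proof of Theorem~\ref{thm:frechet}(3)}

Transfer the Gelfand topology to $X$ by $\delta$. It is coarser than $\tau_{hk}$ by part (2). It is finer than the topology induced from $X_1$, by Theorem~\ref{thm:banach} and the inclusion $\sA_G\subset\sO_{b,G}$. If $\mO$ is finite, each point of $X$ has some $X_r$, $r<1$, as a neighbourhood in $X_1$. The three topologies then coincide.

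Let $\mO$ be infinite, and consider the invariant set
\[
U=\{z\in B:|z_i|<1-2^{-k}\text{ for all }k\ge1\text{ and }i\in O_k\}.
\]
On each $B_r$, $r<1$, all but finitely many of these inequalities hold automatically. So $U/\wG$ is a $\tau_{hk}$-neighbourhood of the origin.

If it were also a Gelfand neighbourhood, there would be functions $F_1,\dots,F_m\in\mathcal O_w(X)$, vanishing at $0$, whose common zeros all lie in $U$. Choose $E\subset\mO$ with $m+1$ elements, and let $V$ be the set of common zeros in $\mD^E\subset B$. Since $V$ is closed in $\mD^E$ and contained in $U$, it is compact. A compact analytic subset of a domain in $\mC^{m+1}$ is finite, whereas a nonempty analytic set defined there by $m$ equations has dimension at least one (see \cite[\S3]{Chi} for both facts). As $0\in V$, this is a contradiction. \qed

\section{Proofs of Results of Section~\ref{sec:prop}}\label{sec:last}

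\subsection{Proof of Theorem~\ref{thm:contr}}

We use the radial contraction, as in \cite{BS}. The map $(t,z)\mapsto tz$ from $[0,1]\times B_r$ to $B_r$ is continuous and commutes with $\wG$. The natural maps
\[
B_r\to X_r\qquad\text{and}\qquad\bigsqcup_{r<1}B_r\to(X,\tau_{hk})
\]
are quotient maps. The product of a quotient map with the identity of $[0,1]$ is again a quotient map \cite[Thm.~3.3.17]{Eng}. So $(t,[z])\mapsto[tz]$ is a continuous contraction of each $X_r$, $r\le1$, and of $(X,\tau_{hk})$. Now apply Theorems~\ref{thm:banach} and~\ref{thm:frechet}. \qed

\subsection{Proof of Proposition~\ref{prop:log}}

Let $fg=1$ in $\sO_{b,G}$. By \eqref{eq:cauchy}, the map $t\mapsto f_t=\sum_mt^mf^{[m]}$ is a $C^1$ path $[0,1]\to\sO_{b,G}$ from the constant $a_1$ to $f$. The map $t\mapsto g_t$ is also a $C^1$ path, and $f_tg_t=1$. In particular, $a_1\ne0$. Put
\[
h(t)=\int_0^tg_\tau\,\frac{df_\tau}{d\tau}\,d\tau\in\sO_{b,G}.
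\]
The derivative of $f_te^{-h(t)}$ is zero, so $f=a_1e^{h(1)}=e^{\log a_1+h(1)}$. \qed

\end{document}
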